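\documentclass[12pt,letterpaper]{amsart}

\usepackage{times}
\usepackage{amsmath}

\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\ACN}{\operatorname{ACN}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cross}{\times}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title[On the cost of computing writhe and average crossing number]
{On the cost of computing the writhe \\ and average crossing number of a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the writhe and the average crossing number of an $n$-edge
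polygonal curve, with any number of closed or open strands, can be
computed to high precision in time $n^{3/2+\eps}$. For the average
crossing number, no subquadratic bound seems to have been known. We
also show that an exponent below $3/2$ for either quantity, or for the
linking number, would beat the best known exponent for Hopcroft's
point-plane incidence problem.
\end{abstract}

\maketitle

\section{Introduction \label{sec:intro}}

Count the crossings in a projection of a space curve, and average over
all directions of projection. If the crossings are counted with sign,
the result is the writhe $\Wr$. If they are counted without sign, it is
the average crossing number $\ACN$. Together with the linking number
$\Lk$, these are standard measures of entanglement for DNA, proteins
and polymers.

In practice they are computed from polygons.
Cantarella~\cite{cantarella} bounded the change in writhe when a smooth
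closed curve is replaced by an inscribed polygon, and pointed to open
curves as the main case left to understand. Here we study the other
half of the computation: the cost of evaluating these quantities once
the polygon is given.

A polygon with $n$ edges can be handled in time $O(n^2)$ by adding one
solid angle for each pair of edges \cite{banchoff,klenin}. Agarwal,
Edelsbrunner and Wang~\cite{AEW} reduced the exponent for the writhe of
a polygonal knot to about $1.6$, and this is the smallest exponent we
have seen stated for the problem. Their method depends on the fact that
the solid angles cancel, apart from an integer and $O(n)$ other
terms. The cancellation is lost when the curve has many open strands,
and it is lost for the average crossing number. We know of no earlier
subquadratic worst-case bound in either case. We will prove:

\begin{theorem} \label{thm:upper}
Fix $\eps > 0$. Let $C$ be a union of disjoint simple polygonal curves,
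closed or open, with $n$ edges in all.
\begin{enumerate}
\item[(a)] If the vertices have rational coordinates of at most $L$
bits, then $\Wr(C)$ and $\ACN(C)$ can be computed to within
$2^{-\beta}$ in expected time
\begin{equation*}
n^{3/2+\eps} \, (L+\beta)^{O(1)}.
\end{equation*}
\item[(b)] If the coordinates are arbitrary real numbers and $m$ of the
strands are open, then $\Wr(C)$ can be computed exactly in expected
time $O(n^{3/2+\eps} + mn)$.
\end{enumerate}
\end{theorem}

Nothing is assumed about edge lengths, thickness or general position.

Our second theorem explains the exponent. {\em Hopcroft's problem} in
$\R^3$ asks whether any of $n$ given points lies on any of $n$ given
planes. It is a basic problem of geometric range searching. The
exponent $3/2$ has been known for it since the early 1990s
\cite{chazelle}. The factors beyond $n^{3/2}$ have since been removed
\cite{chan-zheng}, but to our knowledge the exponent has never been
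lowered.

\begin{theorem} \label{thm:lower}
Let $\alpha \geq 1$. Suppose that any one of the following can be
computed in expected time $n^\alpha L^{O(1)}$, given $L$ and polygons
with $n$ edges and rational coordinates of at most $L$ bits:
\begin{enumerate}
\item the linking number of two disjoint simple closed polygons;
\item the writhe of a simple closed polygon, to within $1/4$;
\item the average crossing number of a simple closed polygon, to within
$2^{-L}$.
\end{enumerate}
Then Hopcroft's problem in $\R^3$, with $L$-bit data, can be solved in
expected time $n^\alpha L^{O(1)}$.
\end{theorem}

Thus, unless the exponent for Hopcroft's problem can be lowered, all
three quantities have exponent exactly $3/2$. Only this last conclusion
is conditional.

The main tool in Theorem~\ref{thm:upper} is Guth's polynomial partition
for lines~\cite{guth}, in the algorithmic form of Agarwal, Aronov, Ezra
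and Zahl~\cite{AAEZ}. The idea of using the partitioning surface to
decide which of two lines passes over the other comes from Aronov and
Sharir's work on depth cycles~\cite{aronov-sharir}. The closest earlier
algorithms are those of Ezra and Sharir~\cite{ezra-sharir} and of
Agarwal, Aronov, Ezra, Katz and Sharir~\cite{AAEKS}, who reach the
exponent $3/2$ for intersections between segments and triangles. Coning
off a polygon turns a linking number into a count of such
intersections. So for closed curves in general position, the exponent
in part~(b) should be regarded as implicit in~\cite{AAEKS}. Our main
contributions are part~(a) and Theorem~\ref{thm:lower}.

Section~\ref{sec:definitions} fixes notation. In
Section~\ref{sec:formula} we split the Gauss integral of two segments
into a crossing term and four boundary terms.
Sections~\ref{sec:signs_I} and~\ref{sec:signs_II} show how to sum
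weighted crossing signs, first in the plane and then in space.
Section~\ref{sec:exact} adds side conditions to these sums and proves
Theorem~\ref{thm:upper}(b). In Section~\ref{sec:approx} we approximate
the boundary terms by piecewise polynomials, so that they can be summed
even when they do not cancel. This proves Theorem~\ref{thm:upper}(a).
Section~\ref{sec:examples} constructs the examples which prove
Theorem~\ref{thm:lower}.

We end with some open problems. Chief among them is the converse of
Theorem~\ref{thm:lower}: would a faster algorithm for Hopcroft's
problem give a faster algorithm for writhe?

\section{Definitions \label{sec:definitions}}

A {\em polygonal curve} $C$ is a finite union of disjoint, simple,
oriented polygons, called its {\em strands}. Each strand may be closed
or open. We write $e_1, \dots, e_n$ for the edges, and parametrize each
linearly by $[0,1]$.

\begin{definition} \label{def:omega}
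For oriented segments $e$ and $g$, let
\begin{equation} \label{eqn:omega}
\Omega(e,g) = \int_0^1 \!\! \int_0^1
\frac{e' \cross g' \cdot (e(s) - g(t))}{|e(s) - g(t)|^3}
\,\mathrm{d}s\,\mathrm{d}t,
\end{equation}
with $\Omega(e,g) = 0$ if they are coplanar. Then
\begin{equation*}
\Wr(C) = \frac{1}{4\pi} \sum_{i,j} \Omega(e_i,e_j), \qquad
\ACN(C) = \frac{1}{4\pi} \sum_{i,j} |\Omega(e_i,e_j)|.
\end{equation*}
For disjoint closed polygons $A$ and $B$, the linking number $\Lk(A,B)$
is the sum of $\Omega(e,g)/4\pi$ over edges $e$ of $A$ and $g$ of $B$.
\end{definition}

The numerator in Equation~\ref{eqn:omega} is constant. Its sign
$S(e,g) \in \{-1,0,1\}$ depends only on the oriented lines containing
$e$ and $g$, and $|\Omega| = S\,\Omega$.

We use the model of computation customary for polynomial partitioning
\cite{AAEZ,AAEKS}. Arithmetic on real numbers has unit cost, as do
finding and comparing the roots of polynomials of bounded degree. We
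also allow random real numbers to be drawn. To compute the writhe
{\em exactly} means to produce the integer and the list of spherical
triangles in Corollary~\ref{cor:exact}.

A rational number has {\em at most $L$ bits} if its numerator and
denominator do. If the vertices of $C$ have such coordinates, then
$\log n = O(L)$, since the vertices are distinct. Implied constants in
running times may depend on $\eps$.

\section{A spherical area formula for two segments \label{sec:formula}}

Fuller related the writhe to area on the sphere~\cite{fuller}. For
closed polygons, formulas of this kind appear in
\cite{banchoff,cimasoni,AEW}, and open curves are treated
in~\cite{starostin}. We need a version which applies to one pair of
edges at a time.

Call a vector $v$ {\em generic} for $C$ if it is parallel to no line
through two vertices, and to no plane through three noncollinear
vertices. A random vector is generic with probability one. If the
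coordinates have at most $L$ bits, then $v = (1,M,M^2)$ is generic for
$M = 2^{cL}$, where $c$ is a large enough absolute constant. Indeed,
failure would make $M$ a root of a nonzero polynomial of degree at most
two whose coefficients have $O(L)$ bits.

Fix a generic $v$. For vectors $r$ and $r'$, let $T(r,r')$ be the area
of the spherical triangle with vertices in the directions $v$, $r$,
$r'$, multiplied by $\sgn \det(v,r,r')$. If the determinant vanishes,
put $T(r,r') = 0$. Note that $T(r',r) = -T(r,r')$.

For edges $e$ from $a$ to $a'$ and $g$ from $b$ to $b'$, the
parallelogram $\{g(t) - e(s)\}$ has corners
\begin{equation*}
r_1 = b - a, \quad r_2 = b - a', \quad r_3 = b' - a', \quad
r_4 = b' - a, \quad r_5 = r_1.
\end{equation*}
Let $\chi(e,g)$ be $1$ if the four determinants $\det(v,r_k,r_{k+1})$
are all positive, $-1$ if they are all negative, and $0$ otherwise.
Thus $\chi \neq 0$ when the projections of $e$ and $g$ along $v$ cross
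transversally at interior points. In that case
$\chi = -\sgn(e' \cross g' \cdot v)$. In particular
$\chi(g,e) = -\chi(e,g)$, and $\chi = 0$ for equal or adjacent edges.

\begin{proposition} \label{prop:formula}
For disjoint edges $e$ and $g$, with $S = S(e,g)$ and
$\chi = \chi(e,g)$,
\begin{align}
\Omega(e,g) &= 2\pi \left( S |\chi| - \chi \right)
   + \sum_{k=1}^4 T(r_k,r_{k+1}), \label{eqn:signed} \\
|\Omega(e,g)| &= 2\pi \left( |\chi| - S \chi \right)
   + S \sum_{k=1}^4 T(r_k,r_{k+1}). \label{eqn:unsigned}
\end{align}
\end{proposition}

\begin{proof}
Put $r(s,t) = g(t) - e(s)$ and $G = r/|r|$. The pullback under $G$ of
the area form of $S^2$ is
$r \cdot (r_s \cross r_t)\,|r|^{-3}\,\mathrm{d}s \wedge \mathrm{d}t$,
which is the integrand of Equation~\ref{eqn:omega}. Take polar
coordinates $(\theta,\phi)$ with north pole in the direction $v$. Away
from the south pole, the area form is the derivative of
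$\omega = (1 - \cos\theta)\,\mathrm{d}\phi$.

Each side of the parallelogram misses the line $\R v$. This is clear if
$\det(v,r_k,r_{k+1}) \neq 0$. If the determinant vanishes, genericity
shows that $r_k$ and $r_{k+1}$ are parallel to each other but not to
$v$, and the side misses the origin because $e$ and $g$ are
disjoint. In both cases the integral of $G^*\omega$ along the side is
$T(r_k,r_{k+1})$.

It follows that $\R v$ meets the parallelogram exactly when
$\chi \neq 0$. It then does so transversally, at a single interior
point $\lambda v$ with $\lambda \neq 0$. Evaluating
$r \cdot (r_s \cross r_t)$ there gives $S = \chi \sgn \lambda$. So $G$
covers the south pole exactly when $S = -\chi \neq 0$, and its local
degree there is $S$.

The integral of $\omega$ around a small positively oriented loop about
the south pole tends to $-4\pi$. By Stokes' theorem,
$\Omega - \sum_k T(r_k,r_{k+1})$ is therefore $4\pi S$ if
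$S = -\chi \neq 0$, and zero otherwise. This is
Equation~\ref{eqn:signed}. Multiplying by $S$ gives
Equation~\ref{eqn:unsigned}, since $S^2 = 1$ whenever $\chi \neq 0$.
\end{proof}

We call the numbers $T(r_k,r_{k+1})$ {\em boundary terms}. Each depends
on one of the two edges and on a single endpoint of the other.

\begin{corollary} \label{cor:exact}
If $C$ has $m$ open strands, then $\Wr(C)$ is the integer
\begin{equation} \label{eqn:tait}
\frac{1}{2} \sum_{i,j} S(e_i,e_j) \, |\chi(e_i,e_j)|
\end{equation}
plus $1/4\pi$ times a sum of boundary terms, which can be listed in
time $O((m+1)n)$.
\end{corollary}

\begin{proof}
Sum Equation~\ref{eqn:signed} over ordered pairs of disjoint edges. The
terms $-2\pi\chi$ cancel by antisymmetry. If a vertex $p$ lies on two
edges, both disjoint from the edge $e$, then the boundary terms
involving $p$ and $e$ cancel in pairs. This leaves $O(n)$ terms for
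each end of an open strand, and $O(1)$ for each other vertex.
\end{proof}

\section{Summing crossing signs: I \label{sec:signs_I}}

We first sum the signs of crossings in the plane. Consider red lines
$y = y_\ell(x)$ and blue lines $y = y_\mu(x)$. For a red line $\ell$
and a blue line $\mu$, put
\begin{equation*}
\sigma(\ell,\mu) = \sgn(y_\ell' - y_\mu').
\end{equation*}
If this is not zero, let $x_{\ell\mu}$ be the $x$-coordinate of their
crossing. Parallel pairs, including coincident ones, contribute zero to
all the sums below.

Each red line carries a step function $u_\ell(x)$, and each blue line a
step function $w_\mu(x)$. A step function has finitely many
breakpoints, and its value at a breakpoint may differ from the values
on both sides.

\begin{lemma} \label{lem:planar}
Suppose that there are at most $k$ lines of each color, and that the
total number of lines and breakpoints is $N \geq 2$. Then
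\begin{equation*}
P(u,w) = \sum_{\ell,\mu} \sigma(\ell,\mu) \,
u_\ell(x_{\ell\mu}) \, w_\mu(x_{\ell\mu})
\end{equation*}
can be computed in time $O(N \sqrt{k} \log N)$.
\end{lemma}

\begin{proof}
We may assume $k \leq N$. A {\em position} is one of the symbols
$-\infty$, $+\infty$, $a^-$ or $a^+$, where $a \in \R$. Positions are
ordered in the natural way. We say that a step function $\varphi$ jumps
from its left limit to $\varphi(a)$ at $a^-$, and from $\varphi(a)$ to
its right limit at $a^+$. It also jumps from $0$ to its first value at
$-\infty$, and from its last value to $0$ at $+\infty$. Write
$\Delta\varphi(t)$ for the jump at $t$. The jumps sum to zero, and
those at positions $t \leq a^-$ sum to $\varphi(a)$.

Let $H_{\ell\mu}(t)$ be the one-sided limit of $\sgn(y_\ell - y_\mu)$
at the position $t$. If the lines cross, this is $-\sigma(\ell,\mu)$
for $t \leq x_{\ell\mu}^-$ and $\sigma(\ell,\mu)$ for
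$t \geq x_{\ell\mu}^+$. Hence
\begin{equation*}
\sum_t H_{\ell\mu}(t) \, \Delta\varphi(t)
 = -2 \, \sigma(\ell,\mu) \, \varphi(x_{\ell\mu}).
\end{equation*}
If the lines are parallel, $H_{\ell\mu}$ is constant and the left side
is zero. Therefore
\begin{equation} \label{eqn:parts}
-2 P(u,w) = \sum_t \sum_{\ell,\mu} H_{\ell\mu}(t) \,
\Delta(u_\ell w_\mu)(t).
\end{equation}

Process the $O(N)$ jumps one at a time, in order of position, keeping
the current weight of every line. A jump of $u_\ell$ at $t$ adds
\begin{equation*}
\Delta u_\ell(t) \sum_\mu H_{\ell\mu}(t) \cdot
(\text{current weight of } \mu)
\end{equation*}
to the right side of Equation~\ref{eqn:parts}, and a jump of $w_\mu$ is
similar. So at each jump we need the total current weight of the lines
of one color which lie strictly above, or strictly below, a given line.

Divide each color into $O(\sqrt{k})$ groups of at most $\sqrt{k}$
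lines. Store each group in a balanced search tree, sorted by height at
the current position, and record the total weight of every subtree.
When we pass from $a^-$ to $a^+$, we remove and then reinsert the lines
which cross another member of their group at $x = a$. Each group has
$O(k)$ crossings, so finding, sorting and processing them takes time
$O(k^{3/2} \log N)$ in all. Each jump requires one update, and $O(1)$
searches in each of $O(\sqrt{k})$ trees.
\end{proof}

The bound is nearly linear in $N$. This will matter, because we are
about to cut each line into a large number of pieces.

\section{Summing crossing signs: II \label{sec:signs_II}}

We now pass from the plane to space. Write $Z(f)$ for the zero set of a
polynomial $f$ on $\R^3$, and call the components of
$\R^3 \setminus Z(f)$ its {\em cells}.

\begin{theorem} {\rm (Polynomial Partitioning \cite{guth,AAEZ})}
\label{thm:partition}
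There is an absolute constant $c_0 \geq 1$ with the following
property. Fix $D \geq 1$. Given $k$ lines in $\R^3$, one can find in
expected time $O(k)$ a nonzero polynomial $f$ of degree at most $D$,
and semialgebraic descriptions of its cells, so that each cell meets at
most $c_0 k / D^2$ of the lines. The constant in the running time
depends on $D$.
\end{theorem}

Suppose $f$ has degree $d$, and that the coefficient of $z^d$ is not
zero. The {\em label} of a point $p$ records the cell containing $p$
(or the fact that $p \in Z(f)$), together with the signs
\begin{equation*}
\tau_i(p) = \sgn \partial_z^i f(p), \qquad i = 0, \dots, d.
\end{equation*}
The next statement is a form of Thom's lemma (see~\cite{BPR}).

\begin{lemma} \label{lem:thom}
If $p$ and $q$ lie on a common vertical line but not in a common cell,
then $\sgn(z_q - z_p)$ is determined by their labels.
\end{lemma}

\begin{proof}
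Assume $p \neq q$. Suppose that $\partial_z^{i+1} f$ has constant
nonzero sign on the segment $pq$, as it does for $i+1 = d$. Then
$\partial_z^i f$ is strictly monotone there. If also
$\tau_i(p) = \tau_i(q)$, then $\partial_z^i f$ has constant nonzero
sign on the segment.

If all the signs agreed, it would follow that $f$ has no zero on $pq$,
and $p$ and $q$ would share a cell. So there is a largest $i < d$ with
$\tau_i(p) \neq \tau_i(q)$. For this $i$, monotonicity gives
\begin{equation*}
\sgn(z_q - z_p) = \tau_{i+1}(p) \, \sgn(\tau_i(q) - \tau_i(p)).
\end{equation*}
The remaining case, $p = q$, is therefore the one in which all the
signs agree.
\end{proof}

We write $\kappa(\lambda,\lambda')$ for the sign determined in this way
by the labels $\lambda$ of $p$ and $\lambda'$ of $q$.

\begin{proposition} \label{prop:lines}
Given at most $k$ oriented red lines $\ell$ and at most $k$ oriented
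blue lines $\mu$ in $\R^3$, with real weights $u_\ell$ and $w_\mu$, the
sum $\sum_{\ell,\mu} u_\ell w_\mu S(\ell,\mu)$ can be computed in
expected time $O(k^{3/2+\eps})$.
\end{proposition}

\begin{proof}
Reversing a line has the same effect as negating its weight. So we may
merge repeated lines of the same color, and choose orientations as we
please. Let $D$ be a large constant.

We first build a tree. Each node holds a set of {\em pieces}, which are
open intervals of the colored lines, and the root holds the entire
lines. Let $N_\nu$ be the number of pieces at the node $\nu$, and
$k_\nu$ the number of distinct lines which carry them. If $k_\nu$ is
below a suitable constant, $\nu$ is a leaf. Otherwise, apply
Theorem~\ref{thm:partition} to these lines to obtain a polynomial
$f_\nu$. Each piece either lies in $Z(f_\nu)$, or is cut by $Z(f_\nu)$
into at most $D+1$ smaller pieces. Each cell which receives some of
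these smaller pieces becomes a child of $\nu$, and holds them. At depth
$j$ we have
\begin{equation} \label{eqn:sizes}
\sum_\nu N_\nu \leq 2k (D+1)^j, \qquad
\max_\nu k_\nu \leq 2k \, (c_0/D^2)^j.
\end{equation}

Now that the tree is built, choose coordinates by a random
rotation. With probability one, the following hold:
\begin{enumerate}
\item every line is a graph $x \mapsto (x,y_\ell(x),z_\ell(x))$;
\item lines with parallel projections to the $xy$-plane are parallel;
\item in every $f_\nu$, the coefficient of $z^{\deg f_\nu}$ is not zero.
\end{enumerate}
Orient the lines by increasing $x$. Parallel lines have $S = 0$. For
other pairs, evaluating the triple product at $x_{\ell\mu}$ gives
\begin{equation} \label{eqn:S}
S(\ell,\mu) = \sigma(\ell,\mu) \,
\sgn \left( z_\mu(x_{\ell\mu}) - z_\ell(x_{\ell\mu}) \right).
\end{equation}

Let $u_\ell^\nu$ be the step function equal to $u_\ell$ on the pieces
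of $\ell$ held by $\nu$, and to zero elsewhere. Define $w_\mu^\nu$ in
the same way, and put
\begin{equation*}
R_\nu = \sum_{\ell,\mu} S(\ell,\mu) \,
u_\ell^\nu(x_{\ell\mu}) \, w_\mu^\nu(x_{\ell\mu}).
\end{equation*}
We want the value at the root. At a leaf, $R_\nu$ can be computed
directly in time $O(N_\nu)$.

At any other node, consider the two points of $\ell$ and $\mu$ which
lie over their crossing. If they share a cell, the pair is counted by
the corresponding child and by no other. If they do not, no child
counts the pair, and Lemma~\ref{lem:thom} determines the last factor of
Equation~\ref{eqn:S}. Thus
\begin{equation} \label{eqn:recursion}
R_\nu = \sum_{\text{children } \nu'} R_{\nu'} +
\sum_{\lambda,\lambda'} \kappa(\lambda,\lambda') \,
P \left( u^\nu \one_\lambda , \, w^\nu \one_{\lambda'} \right).
\end{equation}
Here $\one_\lambda$ is the indicator of the points with label
$\lambda$, and the second sum runs over pairs of labels which do not
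name a common cell. This formula covers lines which meet in space, and
lines which lie in $Z(f_\nu)$.

Along a line, each $\partial_z^i f_\nu$ either vanishes identically or
has at most $D$ zeros. So the label has $O(D^2)$ breakpoints on each
line, and the number of labels is bounded in terms of $D$. By
Lemma~\ref{lem:planar}, the second sum in Equation~\ref{eqn:recursion}
costs $O(N_\nu \sqrt{k_\nu} \log N_\nu)$. This also covers the cost of
finding $f_\nu$ and cutting the pieces.

By Equation~\ref{eqn:sizes}, the depth of the tree is at most
$\log(2k)/\log(D^2/c_0)$. Hence $\log N_\nu = O(\log k)$, and the total
cost at depth $j$ is
\begin{equation*}
O\!\left( k (D+1)^j \cdot \sqrt{k} \, (\sqrt{c_0}/D)^j \log k \right)
= O\!\left( k^{3/2} \, (2\sqrt{c_0})^j \log k \right).
\end{equation*}
Since $c_0$ does not depend on $D$, we can choose $D$ so that
$(2\sqrt{c_0})^j \leq (2k)^{\eps/2}$ at every depth. Summing over $j$
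completes the proof.
\end{proof}

\section{Computing the writhe exactly \label{sec:exact}}

In Proposition~\ref{prop:formula}, the sign $S$ is multiplied by
quantities which depend on the position of a point relative to an
edge. To handle them, we restrict the sum in
Proposition~\ref{prop:lines} by conditions on points and planes. The
next lemma is a standard consequence of cuttings. We include the proof
because we need an unusual measure of size.

\begin{lemma} \label{lem:blocks}
Let $X$ and $Y$ be lists of at most $N$ vectors in $\R^4$. In time
$O(N^{3/2+\eps})$ we can partition $X \times Y$ into blocks
$X_a \times Y_a$, on each of which $\sgn(x \cdot y)$ is constant, so
that
\begin{equation*}
\sum_a \left( |X_a| + |Y_a| \right)^{3/2} = O(N^{3/2+\eps}).
\end{equation*}
\end{lemma}

\begin{proof}
We use the cutting theorem~\cite{chazelle}. For fixed $r$ and any $N$
planes, it divides $\R^3$ in time $O(N)$ into $O(r^3)$ simplices,
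possibly unbounded, so that the interior of each meets at most $N/r$ of
the planes. The constant in $O(r^3)$ is absolute.

The zero vectors in $X$ form one block with $Y$. Sort the others into
eight classes by the place and sign of their first nonzero
coordinate. After positive rescaling, each class is a set of points in
an affine $3$-space, on which the members of $Y$ are affine functions.
Take a cutting for the zero planes of the nonconstant functions, and
assign each point to one relatively open face of a simplex containing
it.

A function whose sign is not constant on a face takes both signs there,
so its zero plane meets the interior of the simplex. Hence at most
$|Y|/r$ functions fail to have constant sign on any one face. The
others form at most three blocks with the points of that face. Dividing
the points of each face into groups of size at most
$\lceil |X|/r^3 \rceil$, we are left with $O(r^3)$ subproblems of sizes
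at most $\lceil |X|/r^3 \rceil$ and $|Y|/r$.

Now apply the same step to each subproblem with the roles of $X$ and
$Y$ exchanged. For $N \geq r^4$, this leaves $O(r^6)$ blocks, and
$O(r^6)$ subproblems with at most $2N/r^4$ vectors on each side. So the
running time and the sum in the statement both satisfy
\begin{equation*}
F(N) \leq c \, r^6 F(2N/r^4) + c_r N^{3/2},
\end{equation*}
where $c$ is absolute. Since $\log(c r^6)/\log(r^4/2)$ tends to $3/2$
as $r \to \infty$, a large enough $r$ gives the result.
\end{proof}

\begin{proposition} \label{prop:conditions}
Fix $t \geq 0$ and a function $\Phi \colon \{-1,0,1\}^t \to \R$.
Suppose that there are at most $N$ indices $i$, each with an oriented
line $\ell_i$, a weight $u_i$ and vectors $x_i^1, \dots, x_i^t \in
\R^4$. Suppose there are at most $N$ indices $j$, with similar data
$\mu_j$, $w_j$, $y_j^1, \dots, y_j^t$. Put
\begin{equation*}
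\Phi_{ij} = \Phi\left( \sgn(x_i^1 \cdot y_j^1), \dots,
\sgn(x_i^t \cdot y_j^t) \right).
\end{equation*}
Then $\sum u_i w_j \Phi_{ij}$ and
$\sum u_i w_j \Phi_{ij} S(\ell_i,\mu_j)$ can be computed in expected
time $O(N^{3/2+\eps})$.
\end{proposition}

\begin{proof}
For $t = 0$, the first sum factors and the second is
Proposition~\ref{prop:lines}. For $t > 0$, apply Lemma~\ref{lem:blocks}
to the vectors $x_i^t$ and $y_j^t$, with $\eps/2$ in place of
$\eps$. On each block the last sign is fixed. By induction, a block
with $N_a$ indices costs
$O(N_a^{3/2+\eps/2}) = O(N^{\eps/2} N_a^{3/2})$. Now sum over the
blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Choose $v$ at random. For an edge from $q$ to $q'$, the quantity
$\det(v,q-p,q'-p)$ is an affine function of the point $p$. So each of
the four determinants defining $\chi(e_i,e_j)$ is the dot product of
two vectors in $\R^4$, one depending only on $e_i$ and the other only
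on $e_j$. Proposition~\ref{prop:conditions}, with $t = 4$, computes the
integer in Equation~\ref{eqn:tait}. Corollary~\ref{cor:exact} supplies
the remaining terms.
\end{proof}

The weights allow us to treat all the components of a link at once.

\begin{corollary}
For a polygonal link with $n$ edges and any number of components, we
can decide whether all pairwise linking numbers vanish in expected time
$O(n^{3/2+\eps})$, with probability of error zero. Any one linking
number can be computed in the same time.
\end{corollary}

\begin{proof}
The linking number of components $C_a$ and $C_b$ is half the sum of
$S(e,g)|\chi(e,g)|$ over edges $e$ of $C_a$ and $g$ of $C_b$. This
gives the second statement. For the first, give all the edges of $C_a$
the same random real weights $u_a$ and $w_a$. Compute the weighted
version of Equation~\ref{eqn:tait} for the whole link, and subtract its
value for each component. The result is
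$\sum_{a \neq b} u_a w_b \Lk(C_a,C_b)$. With probability one, this is
zero only if all the linking numbers are zero.
\end{proof}

\section{Approximating the boundary terms \label{sec:approx}}

For the average crossing number, or for a curve with many open strands,
about $n^2$ boundary terms remain. As in the fast multipole
method~\cite{greengard}, we will replace them by Taylor polynomials.
But an expansion on balls does not suffice, since a long edge may pass
very near to every vertex of $C$. We use regions which are long and
thin instead. For each edge, the number of regions is bounded by a
power of $L$.

Assume that the coordinates have at most $L$ bits, and take the generic
vector $v = (1,M,M^2)$ of Section~\ref{sec:formula}. Up to sign, every
boundary term is the value at a vertex $p$ of a function
\begin{equation*}
\Theta(p) = T(r,r'), \qquad r = \pm(q - p), \quad r' = \pm(q' - p),
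\end{equation*}
where $qq'$ is an edge and the two signs $\pm$ agree.

\begin{lemma} \label{lem:approx}
Given such a function $\Theta$ and an integer $b \geq 1$, we can find
in time $(L+b)^{O(1)}$ a list of $O(L^3)$ pairs $(Q,P_Q)$ such that
\begin{equation*}
\Bigl| \Theta(p) - \sum_Q \one_Q(p) P_Q(p) \Bigr| \leq 2^{-b}
\end{equation*}
at every vertex $p$ of $C$. Each $Q \subset \R^3$ is defined by nine
weak and ten strict linear inequalities, and each $P_Q$ is a polynomial
of degree $O(b)$.
\end{lemma}

\begin{proof}
Since $r' - r$ is constant, the vector $r \cross r' = r \cross (r'-r)$
is an affine function of $p$. So are $v \cross r$, $v \cross r'$ and
$\det(v,r,r')$. Where the determinant vanishes, $\Theta = 0$, and all
our regions will avoid this set. We treat separately the two regions on
which the determinant has sign $\delta = \pm 1$. On such a region
\begin{equation*}
\Theta = \delta \, (A_1 + A_2 + A_3 - \pi),
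\end{equation*}
where the $A_k$ are the angles of the spherical triangle. The constant
term needs only one pair $(Q,P_Q)$, padded with trivial
inequalities. It remains to approximate one angle $A$ to within
$2^{-b}/3$.

For some cyclic permutation $(U,V,W)$ of $(v,r,r')$, the angle
$A \in (0,\pi)$ is the angle between $X = U \cross V$ and
$Y = U \cross W$. The vectors $U$, $X$ and $Y$ are affine functions of
$p$, and $X \cross Y = \det(v,r,r') \, U$. Therefore
\begin{equation} \label{eqn:angle}
X \cdot Y + i \, \delta \, \frac{U \cdot (X \cross Y)}{\sqrt{U \cdot U}}
 = |X| \, |Y| \, e^{iA}.
\end{equation}

If $p$ is a vertex in our region, then $U$, $X$ and $Y$ are nonzero
vectors whose coordinates have $O(L)$ bits. So they lie in a spherical
shell with radii $2^{-O(L)}$ and $2^{O(L)}$. Let $\rho < 1/10$ be an
absolute constant, to be chosen below. Cover the shell by $O(L)$
disjoint half-open cubes, each with diameter at most $\rho/2$ times the
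length of its center. To do this, divide each of the relevant sets
$[-2^{j+1},2^{j+1})^3 \setminus [-2^j,2^j)^3$ into a bounded number of
equal cubes.

For each triple of cubes, with centers $U_0$, $X_0$ and $Y_0$, let $Q$
be the set of $p$ for which $\delta \det(v,r,r') > 0$ and $U$, $X$, $Y$
lie in the respective cubes. These $O(L^3)$ sets are disjoint, they
have the required form, and they contain every vertex in our region.
Discard the empty ones. On $Q$, write
\begin{equation*}
U = U_0 + |U_0| \, \xi_1, \qquad X = X_0 + |X_0| \, \xi_2, \qquad
Y = Y_0 + |Y_0| \, \xi_3.
\end{equation*}
The nine coordinates of $\xi = (\xi_1,\xi_2,\xi_3)$ are affine
functions of $p$, of absolute value at most $\rho/2$ on $Q$.

Let $F(\xi)$ be the left side of Equation~\ref{eqn:angle}, divided by
$|X_0|\,|Y_0|$. We now regard $\xi$ as a free complex variable,
extending the dot and cross products bilinearly. The function $F$
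depends on $U_0$, $X_0$ and $Y_0$ only through their directions, and
$U \cdot U/|U_0|^2$ is near $1$ for small $\xi$. So $F$ is holomorphic
and uniformly bounded on a polydisk of absolute radius. Choose $\rho$
so that $F$ is holomorphic and varies by less than $1/10$ on the closed
polydisk of radius $\rho$.

Since $Q$ is not empty, Equation~\ref{eqn:angle} shows that one value
of $F$ on this polydisk lies in the upper half-plane and has modulus
between $0.9$ and $1.2$. Hence the branch of $\log F$ with argument in
$(-\pi/2,3\pi/2)$ is holomorphic and uniformly bounded on the polydisk.
Its imaginary part at $\xi(p)$ equals $A$ for every $p \in Q$.

By Cauchy's estimate, the homogeneous term of degree $j$ in the Taylor
series of $\log F$ is $O(2^{-j})$ on the polydisk of radius $\rho/2$.
Truncate the series at degree $O(b)$, take imaginary parts, and
substitute $\xi = \xi(p)$. This gives the required polynomial. Its
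constant term is an angle, which we find to $O(b)$ bits, and the other
coefficients come from arithmetic with truncated power series in nine
variables. Both steps take time $b^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
More generally, we approximate
\begin{equation} \label{eqn:bilinear}
\sum_{i,j} u_i w_j \, \Omega(e_i,e_j) \qquad \text{and} \qquad
\sum_{i,j} u_i w_j \, |\Omega(e_i,e_j)|
\end{equation}
for any weights of absolute value at most one. Let
$b = \beta + \lceil 2\log_2 n \rceil + 2$. In
Equations~\ref{eqn:signed} and~\ref{eqn:unsigned}, replace each
boundary term by its approximation from Lemma~\ref{lem:approx}. This
changes the sums by at most $4n^2 2^{-b} \leq 2^{-\beta}$.

We sum the resulting expressions over {\em all} pairs $(i,j)$. The
$O(n)$ pairs of equal or adjacent edges should contribute zero, so we
evaluate their terms one at a time and subtract them.

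The terms involving $\chi$ are summed as in the proof of part~(b). For
the boundary terms, consider one which involves the edge $e_j$ and an
endpoint $p_i$ of $e_i$. The other three are treated in the same
way. We must compute
\begin{equation*}
\sum_i \sum_{(j,Q)} u_i \, w_j \, \one_Q(p_i) \, P_Q(p_i),
\end{equation*}
with or without a factor $S(e_i,e_j)$ in each term. Here $Q$ runs over
the list for $e_j$, so there are $O(nL^3)$ pairs $(j,Q)$.

Expand $P_Q(p) = \sum_\gamma c_{Q\gamma} \, p^\gamma$ in the $O(b^3)$
monomials $p^\gamma$. For each monomial we have a sum of the kind in
Proposition~\ref{prop:conditions}, with $t = 19$:
\begin{enumerate}
\item the index $i$ has the line of $e_i$, the weight $u_i p_i^\gamma$,
and nineteen copies of the vector $(p_i,1)$;
\item the index $(j,Q)$ has the line of $e_j$, the weight
$w_j c_{Q\gamma}$, and the coefficient vectors of the nineteen
inequalities defining $Q$.
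\end{enumerate}
The total expected time is
\begin{equation*}
O\!\left( b^3 (nL^3)^{3/2+\eps} \right) + n \, (L+b)^{O(1)}.
\end{equation*}
Since $b = O(L + \beta)$, this is the bound in the theorem.
\end{proof}

The same method finds the contribution of each edge separately.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:upper}(a), and within the same
time bound, the $n \times n$ matrices with entries $\Omega(e_i,e_j)$
and $|\Omega(e_i,e_j)|$ can be applied to any vector in $[-1,1]^n$,
with error at most $2^{-\beta}$ in each coordinate.
\end{corollary}

\begin{proof}
No decision in our algorithm depends on the weights. So it produces an
arithmetic circuit, of size at most its running time, for a bilinear
form approximating each sum in Equation~\ref{eqn:bilinear}. Every
coefficient of the form is correct to within $4 \cdot 2^{-b}$. By the
theorem of Baur and Strassen~\cite{baur}, all the partial derivatives
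of a function computed by a circuit can be found at a constant multiple
of its cost. Differentiate with respect to the $u_i$.
\end{proof}

\section{Hard Examples \label{sec:examples}}

We now prove Theorem~\ref{thm:lower} by encoding points and planes in a
woven fabric. The passage from point-plane incidences to intersections
of lines is due to Rudnev~\cite{rudnev}, and our coordinates are
essentially those of de Zeeuw~\cite{dezeeuw}. They used it to bound the
number of incidences. We must also close the lines up into polygons,
and recover the incidences from the three integrals.

In homogeneous coordinates, an instance of Hopcroft's problem consists
of nonzero vectors $p_j, q_i \in \mathbf{Z}^4$ with $O(L)$ bits, and we
ask whether some $q_i \cdot p_j$ is zero. After sorting, we may assume
that no two vectors in the same list are proportional. Then
$\log n = O(L)$.

Replace each $p_j$ by $\Gamma p_j$ and each $q_i$ by $\Gamma^* q_i$,
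where $\Gamma$ is a matrix and $\Gamma^*$ is its matrix of cofactors.
This multiplies every $q_i \cdot p_j$ by $\det \Gamma$. We want
$\det \Gamma \neq 0$, and we want the new vectors to be proportional to
\begin{equation*}
(1,x_j,c_j,d_j) \qquad \text{and} \qquad (b_i,a_i,-y_i,-1),
\end{equation*}
with the $x_j$ distinct and the $y_i$ distinct. These requirements say
that at most $3n^2$ nonzero polynomials of degree at most six do not
vanish at $\Gamma$. By the Schwartz--Zippel lemma, a random integer
matrix with entries between $1$ and $100n^2$ meets them with
probability over $1/2$. We can check this by sorting, and repeat until
it holds.

All the new data have $O(L)$ bits, and the question is now whether any
of the numbers
\begin{equation*}
h_{ij} = (a_i x_j + b_i) - (c_j y_i + d_j)
\end{equation*}
is zero. The nonzero ones have absolute value at least some known
$h = 2^{-O(L)} \leq 1$.

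Choose an integer $R$ exceeding every $|x_j|$ and $|y_i|$ by at least
one. The {\em threads} of our fabric are the segments
\begin{align*}
e_i &= \{ (x, \, y_i, \, a_i x + b_i) : |x| \leq R \}, \\
g_j &= \{ (x_j, \, y, \, c_j y + d_j) : |y| \leq R \},
\end{align*}
oriented by increasing $x$ and $y$. Seen from above, $e_i$ crosses
$g_j$ at $(x_j,y_i)$, where it is higher by $h_{ij}$.

Choose an integer $H$ so that $|z| \leq H - 2$ on every thread. Form a
closed polygon $A$ as follows. Traverse $e_i$, rise vertically to
height $iH$, go horizontally to the point above the start of $e_{i+1}$,
and descend. The indices are read cyclically. The horizontal
connecting edges have different heights, and the vertical edges lie
over different points of the lines $x = \pm R$, so $A$ is simple. Form
$B$ from the $g_j$ in the same way, using the heights $-jH$. Let
$B_\tau$ be $B$ translated by $(0,0,\tau)$.

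For $|\tau| \leq h/2$, these polygons have three properties:
\begin{enumerate}
\item every vertical edge of either one is at horizontal distance at
least $1$ from the other polygon;
\item every nonvertical edge of $A$ crosses every nonvertical edge of
$B_\tau$ exactly once, transversally, when seen from above;
\item at such a crossing $A$ is higher by at least $1$, unless the two
edges are threads, in which case $A$ is higher by $h_{ij} - \tau$.
\end{enumerate}
So $A$ and $B_\tau$ are disjoint for $0 < |\tau| \leq h/2$. They have
$O(n)$ edges, and we may take $R$ and $H$ to have $O(L)$ bits.

We first see how an incidence affects the sum
\begin{equation*}
E(\tau) = \sum |\Omega(e,g)|,
\end{equation*}
taken over all edges $e$ of $A$ and $g$ of $B_\tau$.

\begin{lemma} \label{lem:kink}
For $0 < \eta \leq h/4$,
\begin{equation*}
E(2\eta) + E(-2\eta) - E(\eta) - E(-\eta)
 = -2 J \eta + O\!\left( 2^{O(L)} \eta^2 \right),
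\end{equation*}
where $J = 0$ if no $h_{ij}$ is zero, and $J \geq 2^{-O(L)}$ otherwise.
\end{lemma}

\begin{proof}
First consider any pair of edges other than two threads with
$h_{ij} = 0$. For $|\tau| \leq h/2$ they stay at distance at least
$2^{-O(L)}$. Their sign $S$ is constant. This follows from (2) and (3)
if neither is vertical, and if one is vertical then the triple product
does not depend on $\tau$. So $|\Omega| = S\,\Omega$ is smooth in
$\tau$. Differentiating Equation~\ref{eqn:omega} bounds its second
derivative by $2^{O(L)}$. Since $n = 2^{O(L)}$, these pairs contribute
only to the error term.

Now suppose $h_{ij} = 0$. Then $|\Omega|$ is the solid angle subtended
at $(0,0,\tau)$ by the parallelogram $\Pi = \{e_i(s) - g_j(t)\}$. This
contains the origin, at distance at least $1$ from the line through
each side. Let $\psi < \pi/2$ be the angle between its normal and the
vertical. Then $(0,0,\tau)$ is at distance $d = |\tau| \cos\psi$ from
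the plane of $\Pi$, and the foot of the perpendicular is within
$|\tau| \leq 1/2$ of the origin.

Let $\rho_\tau(\phi) \geq 1/2$ be the distance from this foot to the
boundary of $\Pi$ in the direction $\phi$. In polar coordinates, the
solid angle is
\begin{equation*}
|\Omega| = 2\pi - \int_0^{2\pi}
\frac{d}{\sqrt{d^2 + \rho_\tau(\phi)^2}} \,\mathrm{d}\phi.
\end{equation*}
If the $k$th side has outward normal in direction $\phi_k$, and its
line is at distance $d_k$ from the foot, then
$1/\rho_\tau(\phi) = \max_k \cos(\phi - \phi_k)/d_k$. Hence
$1/\rho_\tau = 1/\rho_0 + O(|\tau|)$, and
\begin{equation*}
|\Omega| = 2\pi - J_{ij} |\tau| + O(\tau^2), \qquad
J_{ij} = \cos\psi \int_0^{2\pi} \frac{\mathrm{d}\phi}{\rho_0(\phi)}
\geq 2^{-O(L)}.
\end{equation*}
This pair contributes $-2 J_{ij} \eta + O(\eta^2)$. Let $J$ be the sum
of the $J_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
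The linking number is the sum of the signs of the crossings at which
$A$ passes under $B_\tau$. By (3), these are the crossings of threads
with $h_{ij} < \tau$, and they all have the same sign. Thus
\begin{equation*}
|\Lk(A,B_\tau)| = \# \{ (i,j) : h_{ij} < \tau \}.
\end{equation*}
Comparing $\tau = h/2$ with $\tau = -h/2$ tells us whether some
$h_{ij}$ is zero. This proves the first case.

For the other two, we join $A$ and $B_\tau$ into one simple closed
polygon $K_\tau$. Delete the vertical edges over $(R,y_1)$ and
$(x_1,R)$. Connect the loose ends of $A$ to those of $B_\tau$,
respecting orientations, by two arcs lying over the paths
\begin{equation*}
(R,y_1), \ (R+k,y_1), \ (R+k,R+k), \ (x_1,R+k), \ (x_1,R),
\qquad k = 1,2.
\end{equation*}
Make the first and last edges of each arc horizontal. Then the arcs are
disjoint, and they meet $A \cup B_\tau$ only at their ends.

We have changed only ten edges. Therefore
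\begin{align*}
\Wr(K_\tau) - \Wr(A) - \Wr(B_\tau) &= 2 \Lk(A,B_\tau) + \Sigma_1, \\
\ACN(K_\tau) - \ACN(A) - \ACN(B_\tau) &= E(\tau)/2\pi + \Sigma_2,
\end{align*}
where $\Sigma_1$ and $\Sigma_2$ are explicit sums of $O(n)$ terms
$\pm\Omega/4\pi$. If $\tau$ has $O(L)$ bits,
Proposition~\ref{prop:formula} lets us evaluate these sums to $O(L)$
bits in time $n L^{O(1)}$.

If the three writhes are known to within $1/4$, and $\Sigma_1$ to
within $1/8$, then the even integer $2\Lk(A,B_\tau)$ is known to within
$7/8$. It is therefore determined, and the second case follows as the
first did.

For the third case, take $\eta = 2^{-c_1 L}$, with $c_1$ so large that
the error term in Lemma~\ref{lem:kink} is less than a quarter of our
lower bound for a nonzero value of $2J\eta$. Then four values of $E$,
each known to within $2^{-c_2 L}$ for a large constant $c_2$, decide
whether $J = 0$. To obtain them, run the assumed algorithm on the
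polygons above, with a large enough constant multiple of $L$ in place
of $L$.

In each case we have made a bounded number of calls, on polygons with
$O(n)$ edges and $O(L)$ bits, and spent expected time $nL^{O(1)}$
elsewhere.
\end{proof}

\section{Further Directions}

We have placed the linking number, the writhe and the average crossing
number between Hopcroft's problem in $\R^3$ and the exponent $3/2$. The
fabric of Section~\ref{sec:examples} uses only two three-parameter
families of lines, while a general line has four parameters. So the two
problems are not obviously equivalent.

\begin{problem}
Does an algorithm for Hopcroft's problem in $\R^3$ with exponent below
$3/2$ give such an algorithm for the linking number?
\end{problem}

Our bounds are asymptotic. The constants in
Theorem~\ref{thm:partition} and Lemma~\ref{lem:approx} are very large,
and we do not expect these algorithms to compete with the direct sum at
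practical sizes. The partitioning surface was used only to compare
heights along vertical lines, which suggests looking for a simpler
substitute.

\begin{problem}
Find a practical algorithm for Proposition~\ref{prop:lines} with
exponent $3/2$.
\end{problem}

Finally, we have shown that a single sum over the crossings of a
polygon can be found without listing the crossings. Finite type
invariants of higher order are sums over sets of crossings, and our
method does not apply to them directly.

\begin{problem}
Can the second coefficient of the Conway polynomial of an $n$-edge
polygonal knot be computed in time $O(n^{2-\delta})$ for some
$\delta > 0$?
\end{problem}

\end{document}
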